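\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\LARGE An Exact Thomas--Fermi Equation\\[3mm]
for Particle Correlations in Quantum Gases}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The generalized Thomas--Fermi equation for the pair distribution function is replaced by an exact equation, valid for repulsive potentials including hard cores. For Bose and Boltzmann particles in a finite vessel it has a unique solution at every chemical potential, and its iterates give convergent two-sided bounds. For all three statistics we give a condition under which the iterates converge geometrically in the thermodynamic limit and the pressure is analytic. The condition goes beyond that of the quantum cluster expansion. For bosons with an integrable potential it holds when $(\int\Phi)\,\partial n_{id}/\partial\mu<e$. Near the classical limit it gains a factor $e^2$ in the activity. For a cold Bose gas it covers $\mu=0$ and an interval of positive $\mu$.
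\end{abstract}

The Thomas--Fermi approach obtains the pair distribution function $g(r)$ from the cloud of particles that forms around a test object. Shanenko~\cite{Sh} extended it to non-Coulomb potentials $\Phi(r)$. For a quantum system of density $n$ he proposed the equation
\begin{equation}\label{old}
\mu_{id}(n)-\mu_{id}(ng(r))=\Phi(r)+n\int\bigl(g(x)-1\bigr)\tilde\Phi(|\vec r-\vec x|)\,d\vec x ,
\end{equation}
where $\mu_{id}$ is the chemical potential of the ideal gas and $\tilde\Phi(r)=-\int_r^\infty g\,\Phi'\,ds$. Its classical limit is Bogoliubov's equation. Equation~(\ref{old}) comes with no error estimate. It also omits exchange and tunnelling, since it gives $g=1$ for $\Phi=0$ and the classical Boltzmann factor for $n\to0$. Other closures~\cite{Ch,DP,CP} restore part of these effects, but their accuracy is not controlled either. Controlled results rest on Ginibre's cluster expansion~\cite{Gi}, for which the best explicit convergence condition known to us is that of Poghosyan and Ueltschi~\cite{PU}. Here we derive an exact equation of Thomas--Fermi type and prove that it determines $g(r)$, with explicit errors, in a larger region. The method adapts to quantum gases the classical recursions of Meeron~\cite{Me} and of Michelen and Perkins~\cite{MP1,MP2}.

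Consider particles with $q$ spin states in a bounded open region $\Lambda\subset\mathbb R^3$ with Dirichlet walls, at temperature $\theta=1/\beta$ and fugacity $z=e^{\beta\mu}$. The kinetic energy of a particle is $-D\Delta$, and $\lambda=(4\pi D\beta)^{1/2}$. We put $\varepsilon=1,-1,0$ for Bose, Fermi and Boltzmann statistics, with $0^0=1$. The potential is radial, spin independent and piecewise continuous, with values in $[0,\infty]$. We assume that $\Phi(r)\ge\varphi$ for $r\le3\rho$, with some $\varphi,\rho>0$. Points of space are written $x,x'$, and $K$ denotes constants that may change from line to line.

A quantum particle cannot be held at a point, so our test object is a Feynman loop. This is a closed continuous path $\omega:[0,j\beta]\to\mathbb R^3$ made of $j=j(\omega)$ legs $\omega_a(s)=\omega(a\beta+s)$, $0\le s\le\beta$, $0\le a<j$. The mutual energy and the self-energy of loops are
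$$U(\omega,\eta)=\sum_{a,a'}\int_0^\beta\Phi(\omega_a-\eta_{a'})\,ds,\qquad
U_0(\omega)=\sum_{a<a'}\int_0^\beta\Phi(\omega_a-\omega_{a'})\,ds .$$
Let $W^T_{xx'}$ be the conditional Wiener measure, whose total mass is the kernel of $e^{TD\Delta}$. Define
\begin{align*}
\nu_x&=q\sum_{j\ge1}\varepsilon^{j-1}z^je^{-U_0}\,W^{j\beta}_{xx},\qquad \nu=\frac1j\int dx\,\nu_x,\\
\nu_{xx'}&=q\sum_{j,j'\ge1}\varepsilon^{j+j'-1}z^{j+j'}e^{-U_0}\,W^{j\beta}_{xx'}\otimes W^{j'\beta}_{x'x}.
\end{align*}
In the last line the two paths are joined into one loop. For a function $m$ on loops, put
\begin{equation}\label{Z}
Z[m]=\sum_{N\ge0}\frac1{N!}\int\prod_{i=1}^N\nu(d\omega_i)\,m(\omega_i)\prod_{i<l}e^{-U(\omega_i,\omega_l)} .
\end{equation}
The Feynman--Kac formula~\cite{Gi} gives the grand partition function as $Z_\Lambda=Z[1_\Lambda]$, where $1_\Lambda$ is the indicator of the loops contained in $\Lambda$. As in~\cite{PU}, this representation serves as the definition of the model for singular potentials. Since $\Phi\ge\varphi$ near the origin, $j$ points in $\Lambda$ have energy at least $j^2/K-Kj$. Hence all three measures have finite total variation on the loops in $\Lambda$, and $Z[m]$ is entire in $z$ when $0\le m\le1_\Lambda$.

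A test loop $\omega$ switched on with strength $t\in[0,1]$ multiplies the weight of every other loop $\eta$ by
$$\chi_{t,\omega}(\eta)=1-tf(\omega,\eta),\qquad f=1-e^{-U}.$$
We abbreviate $\chi_\omega=\chi_{1,\omega}=e^{-U(\omega,\cdot)}$. A \emph{background} is a finite product $m=1_\Lambda\prod_i\chi_{t_i,\omega_i}$. Functions of backgrounds are taken to be measurable in the $t_i$ and $\omega_i$. Our unknown is
\begin{equation}\label{y}
y[m](\omega)=\bigl(Z[m\chi_\omega]/Z[m]\bigr)^{1/2}.
\end{equation}
It is well defined whenever all $Z[m]$ are positive. This is always so for $\varepsilon\ge0$, and it is so for fermions at small $z$. Marking one or two legs in~(\ref{Z}) gives the density and the pair density:
\begin{align}
n(x)&=\int\nu_x(d\omega)\,1_\Lambda(\omega)\,y[1_\Lambda](\omega)^2,\label{n}\\
n_2(x,x')&=\iint\nu_x(d\omega)\nu_{x'}(d\eta)\,1_\Lambda(\omega)1_\Lambda(\eta)\,e^{-U(\omega,\eta)}\,y[1_\Lambda](\omega)^2\,y[1_\Lambda\chi_\omega](\eta)^2\nonumber\\
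&\quad+\int\nu_{xx'}(d\omega)\,1_\Lambda(\omega)\,y[1_\Lambda](\omega)^2 .\label{n2}
\end{align}
The last term, in which both particles lie on one loop, is the exchange contribution. In the uniform limit $n_2=n^2g(|x-x'|)$.

To find an equation for $y$ we switch the test loop on gradually, as Kirkwood~\cite{Ki} and Meeron~\cite{Me} did for classical particles. The series~(\ref{Z}) may be differentiated term by term, because $e^{-U}\le1$ and $|\nu|(1_\Lambda)<\infty$. This gives
$$\frac d{dt}Z[m\chi_{t,\omega}]=-\int\nu(d\eta)\,m(\eta)f(\omega,\eta)\,Z[m\chi_{t,\omega}\chi_\eta].$$
Dividing by $Z[m\chi_{t,\omega}]$ and integrating over $t$, we obtain
\begin{equation}\label{TF}
y=Ty,\qquad (Ty)[m](\omega)=\exp\Bigl\{-\frac12\int_0^1dt\int\nu(d\eta)\,m(\eta)f(\omega,\eta)\,y[m\chi_{t,\omega}](\eta)^2\Bigr\}.
\end{equation}
This is the exact equation. It contains no partition functions, and we shall also use it with $\Lambda=\mathbb R^3$. Its successive approximations are $y^{(0)}=1$ and $y^{(k+1)}=Ty^{(k)}$.

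The relation to~(\ref{old}) is seen in the classical limit. There loops shrink to points, $\nu$ becomes $\zeta\,dx$ with $\zeta=qz/\lambda^3$, and $f=1-e^{-\beta\Phi}$. The density around a particle at the origin is $n_{str}=\zeta e^{-\beta\Phi}y[\chi_0]^2$. Hence
$$\mu_{id}(n_{str}(r))+\Phi(r)-2\theta\ln y[\chi_0](r)=\mu .$$
This is the Thomas--Fermi condition of~\cite{Sh}, and~(\ref{TF}) supplies the exact value of its third term, the interaction with the medium. If the reaction of the medium to $\omega$ is neglected, so that $y[m\chi_{t,\omega}]$ is replaced by $y[m]$, then~(\ref{TF}) gives
$$-\theta\ln g(r)=\Phi(r)+n\theta\int\bigl(g(x)-1\bigr)f(\vec r-\vec x)\,d\vec x .$$
The further replacement of $\theta f$ by $\Phi$ produces equation~(9) of~\cite{Sh}. Without these replacements the quantum effects are kept. Since $\nu=O(z)$, each application of $T$ fixes one more term of the power series of $y$. Thus $y^{(1)}$ already gives $g$ exactly through first order in the density, for every statistics and every value of Planck's constant.

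We must now show that~(\ref{TF}) determines $y$. The tool is the following inequality. Let $\sigma$ be a positive measure, let $\|\cdot\|$ be the norm of complex $L^2(\sigma)$, and put $G(Y)=\exp(-\frac12\int Y^2d\sigma)$. If $\|\mathrm{Im}\,Y\|^2\le A$ and $\|\mathrm{Im}\,Y'\|^2\le A$, then
\begin{equation}\label{lip}
|G(Y)|\le e^{A/2},\qquad |G(Y)-G(Y')|\le e^{A-1/2}\|Y-Y'\| .
\end{equation}
To prove it, take a point $X$ of the segment from $Y$ to $Y'$ and put $s=\|\mathrm{Re}\,X\|^2$, $u=\|\mathrm{Im}\,X\|^2\le A$. Then $|G(X)|^2=e^{u-s}$. The derivative of $G$ along the segment is at most $|G(X)|\,\|X\|\,\|Y-Y'\|$ in modulus, and
$$|G(X)|^2\|X\|^2=e^{2u}(s+u)e^{-(s+u)}\le e^{2A-1}.$$
For real $Y$, inequality~(\ref{lip}) is the square-root contraction of Michelen and Perkins~\cite{MP2}. The complex form lets us treat negative and complex weights, because
\begin{equation}\label{Y}
(Ty)[m](\omega)=G(Y),\quad d\sigma=dt\,|\nu|(d\eta)f(\omega,\eta),\quad Y=\iota\, m(\eta)^{1/2}\,y[m\chi_{t,\omega}](\eta).
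\end{equation}
Here $\iota=i$ on fermion loops with an even number of legs, and $\iota=1$ otherwise.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let the statistics be Bose or Boltzmann, let $\Lambda$ be bounded, and let $z>0$ be arbitrary. Then~(\ref{y}) is the only solution of~(\ref{TF}) with $0\le y\le1$, and}
$$y^{(1)}\le y^{(3)}\le\dots\le y\le\dots\le y^{(2)}\le y^{(0)} .$$
\emph{The error $\sup|y^{(k)}-y|$ decreases faster than any geometric progression. The same bracketing and convergence hold for $n$ and $n_2$.}
\medskip

Here $\nu\ge0$, so~(\ref{y}) takes values in $[0,1]$ and $T$ reverses order. This gives the alternating bounds, whose classical counterpart is in~\cite{Me}. Let $y$ be any solution with values in $[0,1]$, and apply~(\ref{lip}) $k$ times with $A=0$. Each step introduces a new loop, which is weighted by the background left by its predecessors. Dropping some factors that do not exceed one, we get $|y^{(k)}-y|^2\le e^{-k}J_k$, where
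$$J_k=\int\prod_{i=1}^kdt_i\,\nu(d\omega_i)1_\Lambda(\omega_i)\prod_{1\le l\le i-2,\ i\le k}\bigl(1-t_lf(\omega_l,\omega_i)\bigr).$$
It remains to show that $J_k^{1/k}\to0$.

Fix $\delta\in(0,1)$, put $M=\nu(1_\Lambda)$, and divide $\Lambda$ into $P$ cells of diameter at most $\rho$. Call a pair $(t,\omega)$ good if $t\ge\tau$ and $|\omega(s)-\omega(0)|\le\rho$ for $s\le\tau\beta$. Paths are continuous, so for small $\tau>0$ the bad pairs have measure at most $\delta$. Configurations with more than $k/2$ bad pairs therefore contribute at most $2^k\delta^{k/2}(1+M)^k$ to $J_k$. In any other configuration, some cell contains the starting points of $N\ge k/(2P)$ good loops. Any two of them stay within $3\rho$ of each other for a time $\tau\beta$. They thus supply at least $(N-1)(N-2)/2$ factors not exceeding $1-\tau(1-e^{-\tau\beta\varphi})$. These configurations contribute at most $K^ke^{-k^2/K}$. Hence $\limsup J_k^{1/k}\le2(1+M)\delta^{1/2}$, and $\delta$ is arbitrary. Finally,~(\ref{n}) and~(\ref{n2}) are increasing in $y$ and involve finite measures. This proves Theorem~1.

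The rate just obtained depends on the vessel, and the thermodynamic limit meets two obstacles. The classical theorem of~\cite{MP2} holds on general spaces, but it requires positive weights and a finite value of $\sup_\omega\int f(\omega,\eta)\,\nu(d\eta)$. This suffices for Boltzmann particles with an integrable potential. For Bose and Fermi particles the supremum is infinite, because loops can be arbitrarily long. With a hard core it is infinite for every statistics, because a path can sweep out an arbitrarily large volume. Moreover, the Fermi weights have both signs.

From now on let $\Phi(r)=O(r^{-s})$ at infinity, with some $s>3$. Following Ginibre~\cite{Gi}, we look for a bound of product form,
\begin{equation}\label{vw}
\int f(\omega,\eta+x)\,dx\le v\,w(\omega)\,w(\eta),
\end{equation}
where $w\ge j$ is a translation invariant measure of the size of a loop. For an integrable potential, $f\le U$ shows that we may take
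\begin{equation}\label{a}
v=\beta\int\Phi(x)\,dx,\qquad w=j .
\end{equation}

For a potential such as $1/r^s$, or a hard core, choose a length $\ell>0$ and an integer $L\ge1$, and put
$$C_\ell(\tau)=\int\Bigl(1-\exp\bigl\{-\tau\sup_{|x'|\le2\ell}\Phi(x+x')\bigr\}\Bigr)dx<\infty .$$
As $\ell\to0$, $C_\ell(\beta)$ tends to the Mayer integral $C(\beta)=\int(1-e^{-\beta\Phi})\,dx$. Divide the time axis of a loop into $jL$ intervals of length $\beta/L$. Let $E(\omega)$ be the least number of additional cuts after which every piece of the path lies in a closed ball of radius $\ell$. Then~(\ref{vw}) holds with
\begin{equation}\label{b}
v=L\,C_\ell(\beta/L),\qquad w=j+E/L .
\end{equation}
Indeed, take two legs with $E_a$ and $E'_{a'}$ additional cuts. Together the cuts divide $[0,\beta]$ into at most $L+E_a+E'_{a'}$ intervals. On each of them the difference of the legs stays within $2\ell$ of a fixed point. The function $1-e^{-u}$ is subadditive, so summing over these intervals and over the legs bounds the left side of~(\ref{vw}) by $C_\ell(\beta/L)(Ljj'+j'E+jE')\le vww'$.

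We shall need the exponential moments of $E$. Let $\langle\cdot\rangle_j$ be the normalized average over Brownian loops of duration $j\beta$. Let $p<1$ be the probability that a free Brownian path moves a distance $\ell$ from its starting point within time $\beta/L$. For $u\ge0$ with $pe^{2u}<1$,
\begin{equation}\label{mom}
\langle e^{uE}\rangle_j\le3e^u\Bigl(\frac{1-p}{1-pe^{2u}}\Bigr)^{jL}.
\end{equation}
For a free path, cut each interval at the successive times at which the path has moved a distance $\ell$. By the strong Markov property, $k$ or more cuts are needed with probability at most $p^k$, and different intervals are independent. For a loop, make one extra cut at half time and apply the Schwarz inequality to the two halves. Each half, the second one read backwards, has density at most $2^{3/2}<3$ with respect to the free path. This gives~(\ref{mom}).

Write $\nu^\circ=\nu_0/j$ for the measure of the loops starting at the origin, so that
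$$\int F\,d|\nu^\circ|=\frac q{\lambda^3}\sum_{j\ge1}|\varepsilon|^{j-1}z^jj^{-5/2}\langle e^{-U_0}F\rangle_j .$$
Let $\nu_-$ and $\nu^\circ_-$ be the negative parts of $\nu$ and $\nu^\circ$. They consist of the even $j$ for fermions and vanish otherwise. For translation invariant $F\ge0$,~(\ref{vw}) gives
\begin{equation}\label{key}
\int|\nu|(d\eta)f(\omega,\eta)F(\eta)\le v\,w(\omega)\int wF\,d|\nu^\circ| ,
\end{equation}
and likewise for the negative parts. Our condition is that, for some numbers $0<2b<c$,
\begin{equation}\label{C}
v\int we^{bw}\,d\nu^\circ_-<b,\qquad \kappa\equiv v\int w^2e^{cw}\,d|\nu^\circ|<e .
\end{equation}
The first inequality is of Koteck\'y--Preiss type~\cite{KP}, but it involves only the negative weights. For $\varepsilon\ge0$ it is empty. If~(\ref{C}) holds at $z$, it holds at all smaller fugacities. It also holds at slightly larger ones after a small decrease of $c$.

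\medskip
\noindent\textbf{Theorem 2.} \emph{Let $v,w$ be given by~(\ref{a}) or~(\ref{b}), and let~(\ref{C}) hold. Then, for each of the three statistics:}

(i) \emph{For every $\Lambda$, including $\mathbb R^3$, equation~(\ref{TF}) has exactly one solution with $0\le y\le e^{bw/2}$, and}
\begin{equation}\label{rate}
|y^{(k)}-y|\le w^{1/2}e^{bw}(\kappa/e)^{k/2}.
\end{equation}
\emph{For bounded $\Lambda$, inserting this solution in~(\ref{n}) and~(\ref{n2}) gives the true densities.}

(ii) \emph{As $\Lambda$ exhausts $\mathbb R^3$, $n(x)$ converges, and so does $n_2(x,x')$ for almost every $x'$. The limits $n$ and $n^2g(r)$ are given by~(\ref{n}) and~(\ref{n2}) with $\Lambda=\mathbb R^3$. Replacing $y$ by $y^{(k)}$ changes them by at most $K(\kappa/e)^{k/2}$ and $(K+H(r))(\kappa/e)^{k/2}$ respectively, where $H$ is integrable.}

(iii) \emph{The limiting density and pressure are real analytic in the fugacity on $(0,z]$.}

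(iv) \emph{If $\Phi$ has finite range, then $\int|g(r)-1|\,e^{\alpha' r}\,d\vec r<\infty$ for some $\alpha'>0$.}
\medskip

We begin with the contraction. Let $\mathcal K$ be the set of functions with $0\le y[m](\omega)\le e^{bw(\omega)/2}$, and put
$$\|y\|_b=\sup_{m,\omega}\frac{|y[m](\omega)|}{w(\omega)^{1/2}e^{bw(\omega)}} .$$
In this norm $\mathcal K$ is complete and has diameter at most one. For $y\in\mathcal K$, the function $Y$ of~(\ref{Y}) satisfies
$$\|\mathrm{Im}\,Y\|^2\le\int\nu_-(d\eta)f(\omega,\eta)e^{bw(\eta)}\le b\,w(\omega)$$
by~(\ref{key}) and~(\ref{C}). So~(\ref{lip}) applies with $A=bw(\omega)$. Since $Y^2$ is real, its first part gives $Ty\in\mathcal K$. For $y,y'\in\mathcal K$,~(\ref{key}) gives $\|Y-Y'\|^2\le\kappa\,w(\omega)\|y-y'\|_b^2$. Hence
$$\|Ty-Ty'\|_b\le(\kappa/e)^{1/2}\|y-y'\|_b .$$
This proves existence, uniqueness and~(\ref{rate}).

Next we continue the solution to complex fugacity. Let $y_0$ be the solution at a point $z_0$ where~(\ref{C}) holds, and let $Y_0$ be the corresponding function~(\ref{Y}). Choose $b'$ with $2b<2b'<c$, and put $\gamma=(\sqrt{b'}-\sqrt b)/\sqrt e$. Let $z=z_0e^\xi$ with $|\xi|\le\delta<c-2b'$. Formula~(\ref{Y}) remains true with $\sigma$ taken at $z_0$, provided $Y$ is multiplied by $e^{\xi j/2}$. For complex $y$ in the ball $\|y-y_0\|_{b'}\le\gamma$ we have
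$$|Y-Y_0|\le e^{\delta w/2}\Bigl(\gamma w^{1/2}e^{b'w}+\tfrac12\delta w\,e^{bw/2}\Bigr),$$
with $w=w(\eta)$. By~(\ref{key}), if $\delta$ is small enough,
$$\|Y-Y_0\|\le w(\omega)^{1/2}(\gamma\sqrt\kappa+K\delta)\le\gamma\sqrt{e\,w(\omega)} .$$
The choice of $\gamma$ then gives $\|\mathrm{Im}\,Y\|^2\le b'w(\omega)$. Now~(\ref{lip}), with $A=b'w(\omega)$, shows that $T$ maps the ball into itself and contracts it by the factor $(\kappa/e)^{1/2}$. The iterates starting from $y_0$ are analytic in $\xi$ and converge uniformly in $\xi$. For small real $\xi$ they stay in $\mathcal K$, so their limit is the real solution. Thus $y$ is real analytic in $z$. So is the integral~(\ref{n}), whose integrand is dominated by $Kw^2e^{(2b'+\delta)w}$ with respect to $|\nu^\circ|$ at $z_0$.

We can now identify the solution in a bounded vessel, although for fermions the positivity of $Z[m]$ is not known in advance. For small $z$ we have $|Z[m]-1|\le1/3$ for all backgrounds. Then~(\ref{y}) solves~(\ref{TF}) and satisfies $y^2\le2$. Inserting this bound in~(\ref{TF}) gives $y^2\le\exp(2vw\int w\,d\nu_-^\circ)\le e^{bw}$ for small $z$. So~(\ref{y}) is the solution in $\mathcal K$, and
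$$y[m](\omega)^2\,Z[m]=Z[m\chi_\omega]$$
for small $z$. Both sides are real analytic, so this identity holds on the whole interval where~(\ref{C}) does. In particular $z\,\partial_zZ_\Lambda=Z_\Lambda\int_\Lambda n(x)\,dx$ with $n$ given by~(\ref{n}). Therefore $Z_\Lambda>0$ and
\begin{equation}\label{pr}
\ln Z_\Lambda=\int_0^z\frac{dz'}{z'}\int_\Lambda n(x;z')\,dx .
\end{equation}
Using the identity once and twice gives~(\ref{n}) and~(\ref{n2}). This completes~(i).

Let $\Lambda$ grow so that it eventually contains every compact set. By induction and dominated convergence, each $y^{(k)}[1_\Lambda m](\omega)$ tends to $y^{(k)}[m](\omega)$. Since~(\ref{rate}) is uniform in $\Lambda$, the same is true of $y$. For translation invariant $F\ge0$,
$$\int F\,d|\nu_x|=\int jF\,d|\nu^\circ|,\qquad \int dx'\int F\,d|\nu_{xx'}|=\int j(j-1)F\,d|\nu^\circ| .$$
These integrals are finite when $F$ is any power of $w$ times $e^{2bw}$, because $c>2b$. Dominated convergence in~(\ref{n}) and~(\ref{n2}) now gives the limits in~(ii). The error bounds follow from
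$$|(y^{(k)})^2-y^2|\le2w^{1/2}e^{3bw/2}(\kappa/e)^{k/2},$$
with $H$ coming from the exchange term. For growing cubes,~(\ref{pr}) and the bound $|n(x;z')|\le Kz'$ show that the pressure tends to $\theta\int_0^zn(z')\,dz'/z'$. This proves~(iii). The density is positive for small $z$ and, by convexity of the pressure in $\mu$, nondecreasing. So $g$ is well defined.

For~(iv), let $R$ be the range of $\Phi$, and let $|\omega|$ be the diameter of a loop. There are $c'>2b$ and $\alpha_0>0$ with $\int e^{c'w+\alpha_0|\omega|}\,d|\nu^\circ|<\infty$. In case~(\ref{b}) this follows from $|\omega|\le2\ell Lw$. In case~(\ref{a}), the loops with $|\omega|\le Bj$ are controlled by~(\ref{C}) when $\alpha_0B<c-c'$. The remaining loops are controlled, for large $B$, by the Gaussian tail of $|\omega|$, which supplies a factor $e^{-B^2j/K}$. By dominated convergence we can therefore choose $\alpha\in(0,\alpha_0)$ such that
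\begin{equation}\label{al}
v\int w^2e^{2bw+\alpha(R+|\omega|)}\,d|\nu^\circ|\le e .
\end{equation}
Fix a loop $\omega_0$, and let $d(\eta)$ be the distance between $\eta$ and $\omega_0$ as sets. We claim that, for all $m$ and $\omega$,
\begin{equation}\label{dec}
\bigl|y[m\chi_{\omega_0}](\omega)-y[m](\omega)\bigr|^2\le w(\omega)\,e^{2bw(\omega)}e^{\alpha(R-d(\omega))}.
\end{equation}
This is trivial for $y^{(0)}$. Suppose it holds for $y^{(k)}$, and compare the functions $Y,Y'$ of~(\ref{Y}) in the two backgrounds. If $d(\eta)>R$, then $\chi_{\omega_0}(\eta)=1$, and $|Y-Y'|^2$ is bounded by the right side of~(\ref{dec}) at $\eta$. If $d(\eta)\le R$, the same bound follows from $|Y-Y'|^2\le e^{bw}$. Also $f(\omega,\eta)\ne0$ implies $d(\eta)\ge d(\omega)-R-|\eta|$. Thus~(\ref{key}) and~(\ref{al}) give $\|Y-Y'\|^2\le e\,w(\omega)e^{\alpha(R-d(\omega))}$, and~(\ref{lip}) gives~(\ref{dec}) for $y^{(k+1)}$. The claim follows on letting $k\to\infty$.

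Two loops through points a distance $r$ apart are separated by at least $r-|\omega|-|\eta|$, and $U$ vanishes when the separation exceeds $R$. By~(\ref{dec}), the first term of~(\ref{n2}) therefore differs from $n^2$ by at most $Ke^{-\alpha r/2}$. In the exchange term $|\omega|\ge r$, so that term is at most $e^{-\alpha r/2}$ times an integrable function. Theorem~2 is proved.

It remains to see how far condition~(\ref{C}) reaches. We examine three cases.

\emph{Integrable potentials.} Use~(\ref{a}) and $e^{-U_0}\le1$, and put
$$a=\frac{q\beta}{\lambda^3}\int\Phi\,dx,\qquad F(u)=a\sum_{j\ge1}(ze^u)^jj^{-3/2}.$$
Then $\kappa\le F'(c)$. For bosons $b$ and $c$ may be arbitrarily small, so Theorem~2 holds whenever $z<1$ and $F'(0)<e$. In terms of the density $n_{id}(\mu)$ of the ideal Bose gas, this is
\begin{equation}\label{bose}
\mu<0,\qquad \frac{\partial n_{id}}{\partial\mu}\int\Phi(x)\,dx<e .
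\end{equation}
The condition of Poghosyan and Ueltschi~\cite[Sec.~5.2]{PU}, for repulsive potentials and with the spin factor included, is $F(u)\le u$ for some $u>0$. It forces $ze^u\le1$ and $u\ge az$, hence $-\beta\mu\ge az$. In contrast, $\sum_jz^jj^{-1/2}\le(\pi/|\beta\mu|)^{1/2}$ shows that~(\ref{bose}) holds as soon as $-\beta\mu>\pi a^2/e^2$. At weak coupling the excluded interval of negative $\beta\mu$ thus shrinks from order $a$ to order $a^2$.

Our region strictly contains theirs for fermions as well. Let $u_*$ be the least solution of $F(u)\le u$. By convexity, $F(u_*)=u_*$ and $F'(u_*)\le1$, so $ze^{u_*}<1$. The terms of $F$ then decrease with $j$, and the even terms of $F(u_*/2)$ sum to less than $u_*/2$. Hence~(\ref{C}) holds with $b=u_*/2$ and $c$ slightly above $u_*$, and it persists at slightly larger $z$.

\emph{Nearly classical gases.} Fix $\beta$, $\Phi$ and the activity $\zeta=qz/\lambda^3$, and suppose that
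\begin{equation}\label{cl}
\zeta\,C(\beta)<e .
\end{equation}
Then Theorem~2 holds for all sufficiently small $D>0$, for every statistics and with hard cores allowed. To see this, use~(\ref{b}) with $L=1$. Take $\ell$ and $c$ so small that $\zeta C_\ell(\beta)e^c<e$, and put $b=c/3$. As $D\to0$, both $p$ and $z$ tend to zero, and~(\ref{mom}) gives $\langle w^4e^{2cw}\rangle_j\le K^j$ uniformly. So the terms with $j\ge2$ contribute $O(z)$ to both integrals in~(\ref{C}). For $j=1$ we have $w=1$ with probability tending to one, and the same moment bound gives $\langle w^2e^{cw}\rangle_1\to e^c$. This verifies~(\ref{C}).

In the classical limit the criterion of~\cite{PU} reduces to $\zeta C(\beta)\le1/e$, and the classical activity series itself diverges for $\zeta C(\beta)>1$~\cite{Gr}. For strictly classical particles,~(\ref{cl}) is the theorem of~\cite{MP1}. It has since been improved~\cite{MP2,Go}, and we claim nothing new in that case.

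\emph{The cold Bose gas.} Fix $\Phi$, $D$ and $q$. Then there are $\beta_0$ and $c_0>0$ such that Theorem~2 holds for bosons whenever
\begin{equation}\label{cold}
\beta\ge\beta_0,\qquad \mu\le c_0\,\beta^{-3/2}.
\end{equation}
This includes $\mu=0$, where the ideal gas condenses, whereas the explicit criterion of~\cite{PU} requires $z<1$.

To prove it, choose units with $D=1$ and use~(\ref{b}) with $\ell=1$ and $L=\lceil\beta\rceil$. The constants below do not depend on $\beta$. We have $v\le K\beta$, and $p$ stays away from one. For large $\beta$,~(\ref{mom}) gives $\langle e^{uw}\rangle_j\le9e^{Kuj}$ for $0\le u\le1$. Since $w^4\le24(2j)^4e^{w/(2j)}$, it follows that
\begin{equation}\label{w4}
\langle w^4e^{2cw}\rangle_j\le Kj^4e^{Kcj}\qquad(c\le1/4).
\end{equation}

Long loops are suppressed by the repulsion between their own legs. For a free Brownian path $B$, put $X_s=B(s+\beta)-B(s)$, and let $I$ be $\varphi$ times the length of the set of $s\in[0,\beta]$ with $|X_s|\le\rho$. Each $X_s$ is a centred Gaussian with variance $2\beta$ per coordinate, so $\mathbb EI\ge\beta^{-1/2}/K$. Given $X_s$, the variance of $X_{s+u}$ is $2u(2-u/\beta)\ge2u$ per coordinate. The conditional probability that $|X_{s+u}|\le\rho$ is therefore at most $K\min(1,u^{-3/2})$, which is integrable in $u$. Hence $\mathbb EI^2\le K_0\,\mathbb EI$ with some $K_0\ge1$, and
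$$1-\mathbb Ee^{-I}\ge\mathbb E(1-e^{-I/K_0})\ge\frac{\mathbb EI}{2K_0}\ge h,\qquad h=h_0\beta^{-1/2},$$
for some $h_0>0$.

In $U_0$, retain only the pairs of legs $(0,1),(2,3),\dots$ that lie in the first half of the loop. There are $\lfloor j/4\rfloor$ of them. For a free path their energies are independent, and each dominates a copy of $I$. The density bound used for~(\ref{mom}) gives $\langle e^{-2U_0}\rangle_j\le3e^{-h\lfloor j/4\rfloor}$. Together with~(\ref{w4}) and the Schwarz inequality, this yields
$$\kappa\le K\beta^{-1/2}\sum_{j\ge1}j^{-1/2}\exp\{(\beta\mu+Kc-h/8)j\}.$$
Take $Kc=h/32$, $b=c/3$ and $\beta\mu\le h/32$. Then $\kappa\le K\beta^{-1/2}h^{-1/2}=O(\beta^{-1/4})$, which proves~(\ref{cold}).

To summarize, the Thomas--Fermi condition becomes exact when the test object is a loop and the medium is allowed to react while that loop is switched on. The resulting equation~(\ref{TF}) contains exchange and tunnelling and admits hard cores. For Bose and Boltzmann particles in a vessel it determines the pair distribution function at every chemical potential. Under~(\ref{C}) it does so for all three statistics in infinite volume, with the error bound~(\ref{rate}), and the cases~(\ref{bose}), (\ref{cl}) and~(\ref{cold}) extend the known region of analyticity. For positive weights, uniqueness of the loop process in part of this region can also be approached through the percolation criterion of Betsch and Last~\cite{BL}, which concerns neither analyticity nor fermions.

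The price of exactness is that the unknown depends on several test loops, whereas~(\ref{old}) involves $g(r)$ alone. Attractive forces, Coulomb tails in infinite volume and the strongly degenerate Fermi gas are not covered by the results proved here.

\begin{thebibliography}{99}
\bibitem{Sh} A.~A.~Shanenko, \emph{Particle correlations in the generalized Thomas--Fermi approach}, JINR preprint E17-96-90, arXiv:cond-mat/9603090.
\bibitem{Ch} J.~Chihara, Prog. Theor. Phys. \textbf{50} (1973) 1156.
\bibitem{DP} M.~W.~C.~Dharma-wardana and F.~Perrot, Phys. Rev. Lett. \textbf{84} (2000) 959.
\bibitem{CP} R.~Pederson, J.~Chen, S.~R.~White and K.~Burke, \emph{Conditional probability density functional theory}, arXiv:2203.09647.
\bibitem{Gi} J.~Ginibre, J. Math. Phys. \textbf{6} (1965) 238, 252, 1432; \emph{Some applications of functional integration in statistical mechanics}, in Statistical Mechanics and Quantum Field Theory (Les Houches, 1970).
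\bibitem{PU} S.~Poghosyan and D.~Ueltschi, J. Math. Phys. \textbf{50} (2009) 053509, arXiv:0811.4281.
\bibitem{Me} E.~Meeron, Phys. Rev. Lett. \textbf{25} (1970) 152.
\bibitem{MP1} M.~Michelen and W.~Perkins, \emph{Analyticity for classical gasses via recursion}, arXiv:2008.00972.
\bibitem{MP2} M.~Michelen and W.~Perkins, \emph{Potential-weighted connective constants and uniqueness of Gibbs measures}, arXiv:2109.01094.
\bibitem{Ki} J.~G.~Kirkwood, J. Chem. Phys. \textbf{3} (1935) 300.
\bibitem{KP} R.~Koteck\'y and D.~Preiss, Commun. Math. Phys. \textbf{103} (1986) 491.
\bibitem{Gr} J.~Groeneveld, Phys. Lett. \textbf{3} (1962) 50; O.~Penrose, J. Math. Phys. \textbf{4} (1963) 1312.
\bibitem{Go} A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins and L.~Schiller, \emph{Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps}, arXiv:2606.28009.
\bibitem{BL} S.~Betsch and G.~Last, \emph{On the uniqueness of Gibbs distributions with a non-negative and subcritical pair potential}, arXiv:2108.06303.
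\end{thebibliography}

\end{document}
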